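\documentclass[onecolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eb}{\bar{\epsilon}}
\newcommand{\et}{\tilde{\epsilon}}

\begin{document}

\title{Quenched Theory of Short-Term Memory in Orthogonal Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the temporal memory of linear recurrent networks with fixed
random orthogonal connections, without the annealed approximation. We prove
that the memory function is self-averaging and that the optimal capacity is
extensive at every value of the scaled noise $\eb$. We obtain the memory
function in closed form at zero noise, together with its leading correction
at weak noise. Up to logarithms, the optimal capacity per neuron falls short
of one by $\eb^{2/3}$, rather than by the annealed value $\eb^{1/2}$. We also
prove that Gaussian networks have extensive capacity only if the noise is
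exponentially small.
\end{abstract}

\maketitle

A neural circuit can keep a record of its recent inputs without settling into
an attractor. Each input leaves a decaying trace in the activity, and a
downstream neuron can recover the input by weighting that activity
appropriately \cite{jaeger,maass}. White, Lee, and Sompolinsky \cite{wls}
argued that a linear network of $N$ neurons with random orthogonal connections
stores in this way a sequence of length proportional to $N$, even in the
presence of noise. Their calculation uses an annealed approximation (AA), in
which the connections are redrawn at every step. They left open the theory for
fixed, or quenched, connections, and they reported simulations suggesting that
Gaussian connections do not give extensive capacity.

Later work has treated the Fisher memory of normal and non-normal networks
\cite{ganguli}, networks arranged in a cycle \cite{rodan}, sparse signals
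\cite{charles}, and the numerical evaluation of noiseless memory
\cite{ballarin}. Random matrix methods give the performance of large noisy
networks at a fixed distance from instability \cite{couillet}. Recently Haruna
and Nakajima \cite{haruna} derived a general lower bound on the memory
function, which they evaluated for orthogonal networks within the AA. To our
knowledge the quenched memory of white noise has not been calculated at delays
of order $N$, where the capacity is decided. Does it have a limit for large
$N$? Is that limit the annealed one? How should the connections be tuned when
the noise is weak? In this paper we answer these questions by expressing the
memory through the characteristic polynomial of the connection matrix.

\textbf{Model:} Following Refs.~\cite{jaeger,wls}, the state evolves as
\begin{equation}
\mathbf{x}(n)=\mathbf{W}\mathbf{x}(n-1)+\mathbf{v}s(n)+\mathbf{z}(n).
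\end{equation}
The signal $s$ is white with unit variance, $|\mathbf{v}|=1$, and $\mathbf{z}$
is independent white noise with variance $\epsilon$ per neuron. An input
applied $k$ steps ago lies along $\mathbf{p}_k=\mathbf{W}^k\mathbf{v}$, and
the state has covariance
\begin{equation}
\mathbf{C}=\mathbf{P}+\epsilon\sum_{k\ge0}\mathbf{W}^k\mathbf{W}^{k\dagger},
\qquad \mathbf{P}=\sum_{k\ge0}\mathbf{p}_k\mathbf{p}_k^\dagger .
\end{equation}
In the orthogonal network $\mathbf{W}=\sqrt\alpha\,\mathbf{O}$, with
$\mathbf{O}$ drawn from Haar measure on $O(N)$ and $\mathbf{v}$ independent
and uniform on the sphere. Then $\mathbf{C}=\mathbf{P}+\et\mathbf{I}$ with
$\et=\epsilon/(1-\alpha)$. We work in the extensive regime,
\begin{equation}
\sigma\equiv1-\alpha=\rho/N,\qquad \epsilon=\eb/N,\qquad \et=\eb/\rho,
\end{equation}
and always take $N\to\infty$ first, at fixed $\rho$ and $\eb$. We write
$r=\sqrt\alpha$, denote ensemble averages by $\E$, and let $c$ stand for
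positive absolute constants that may change from line to line.

\textbf{Memory function:} The best linear estimate of $s(n-k)$ from
$\mathbf{x}(n)$ has mean square error $1-m(k)$, where
\begin{equation}
m(k)=\mathbf{p}_k^\dagger\mathbf{C}^{-1}\mathbf{p}_k
=\max_{\mathbf{u}}\left[2\,\mathrm{Re}\,\mathbf{u}^\dagger\mathbf{p}_k
-\mathbf{u}^\dagger\mathbf{C}\mathbf{u}\right].
\label{mdef}
\end{equation}
The capacity $k_C$ is the first delay at which $m(k)<\frac12$. We write $m_0$
for the memory function at zero noise. It satisfies $m\le m_0$ and
$\sum_km_0(k)=N$.

Memory decreases with delay \cite{jaeger}, and we will need a quantitative form
of this fact. Since
$\mathbf{WCW}^\dagger=\mathbf{C}-\mathbf{vv}^\dagger-\epsilon\mathbf{I}$,
for invertible $\mathbf{W}$ we have
$m(k)\ge\mathbf{p}_{k+1}^\dagger(\mathbf{C}-\epsilon\mathbf{I})^{-1}\mathbf{p}_{k+1}
\ge m(k+1)+\epsilon|\mathbf{C}^{-1}\mathbf{p}_{k+1}|^2$. In the orthogonal
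network $|\mathbf{p}_{k+1}|\le1$, so
\begin{equation}
m(k)-m(k+1)\ge\epsilon\,m(k+1)^2 .
\label{mono}
\end{equation}

\textbf{Random Orthogonal Network:} We state the four main results here and
derive them in the following sections.

(i) For all $\rho,\eb>0$ there is a nonrandom, nonincreasing, right-continuous
function $M$ such that $m(\lfloor N\tau\rfloor)\to M(\tau)$ in probability at
every continuity point. Moreover
$k_C/N\to\mu\equiv\inf\{\tau\ge0:M(\tau)<\frac12\}$ in probability, and
\begin{equation}
\frac{1}{1+(\eb+2)e^{\rho\tau}/\rho}\le M(\tau)\le\frac{1}{1+\eb e^{\rho\tau}/\rho}.
\label{sandwich}
\end{equation}
Hence $\mu^{opt}\equiv\sup_\rho\mu$ lies between $1/[e(\eb+2)]$ and
$1/(e\eb)$, and the optimal capacity is extensive for every $\eb$.

(ii) At zero noise, $m_0(\lfloor N\tau\rfloor)$ converges in probability to
\begin{equation}
M_0(\tau)=\begin{cases}1-e^{-\rho}\cosh\rho\tau,&0\le\tau\le1,\\
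e^{-\rho\tau}\sinh\rho,&\tau\ge1.\end{cases}
\label{M0}
\end{equation}
The capacity per neuron is therefore $\rho^{-1}\mathrm{arccosh}(e^\rho/2)$ for
$\rho\ge\log2$, and zero otherwise. The mean of $m_0(k)$ is given exactly for
every $N$ by Eq.~(\ref{finiteN}) below.

(iii) Let $\nu=\eb e^\rho$. For all $\rho>0$, $0<\nu\le1$ and $0\le\tau<1$,
\begin{equation}
\left|M(\tau)-M_0(\tau)+\eb A(\tau)\log(1/\nu)\right|\le c\,\nu\log(2+\rho),
\label{weak}
\end{equation}
where
\begin{equation}
A(\tau)=\frac12\left[\phi(\rho\tau)+\int_0^{\rho\tau}\sinh(\rho\tau-y)\,\phi(y)\,dy\right],
\qquad \phi(y)=(1+y)^2e^{-y}-e^{y-2\rho}\cosh^2y .
\label{A}
\end{equation}

(iv) As $\eb\to0$, with $L=\log(1/\eb)$,
\begin{equation}
1-\mu^{opt}=(1+o(1))\,9\left(\frac{11}{96}\right)^{2/3}\frac{\eb^{2/3}}{L^{1/3}},
\qquad
\rho^{opt}=\frac13\log\frac{96}{11\,\eb L}+o(1).
\label{opt}
\end{equation}
Here $\rho^{opt}$ is any choice of $\rho$ for which
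$(1-\mu)/(1-\mu^{opt})\to1$.

\textbf{Self-averaging:} We first establish (i), and show that the same $M$
results if $\mathbf{O}$ is replaced by a Haar unitary matrix $\mathbf{U}$ and
$\mathbf{v}$ by a complex vector. This will let us do the later calculations
in the unitary ensemble.

Multiplying $\et$ by $1+o(1)$ multiplies $m$ by $1+o(1)$. We may therefore take
$\mathbf{v}$ Gaussian with covariance $\mathbf{I}/N$. Let
$\lambda_i=re^{i\theta_i}$ be the eigenvalues of $\mathbf{W}$, and write the
components of $\mathbf{v}$ in the eigenbasis as $|v_i|^2=\xi_i/N$. In the
unitary case the $\xi_i$ are independent exponential variables of mean one,
independent of the spectrum. The same holds in the orthogonal case, except
that conjugate eigenvalues share one $\xi_i$ and that the real eigenvalues, at
most two in number, have $\chi^2$ weights.

The unitary eigenangles are determinantal with kernel
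$S_N(\theta-\theta')/2\pi$, where $S_N(\theta)=\sin(N\theta/2)/\sin(\theta/2)$.
On either component of $O(N)$ the angles in $(0,\pi)$ are determinantal with
kernel $[S_{N-1}(\theta-\theta')\pm S_{N-1}(\theta+\theta')]/2\pi$
\cite{katz}. In both ensembles the $n$-point densities are at most $(cN)^n$,
by Hadamard's inequality. Also, the rescaled configurations near two fixed
angles $\theta\ne\pm\theta'$, both different from $0$ and $\pi$, converge to
independent sine processes.

For $\gamma\ge0$ let $\alpha_\gamma=\alpha-\gamma/N$ and
$\mathbf{P}_\gamma=\sum_k(\alpha_\gamma/\alpha)^k\mathbf{p}_k\mathbf{p}_k^\dagger$.
After absorbing the phases of the $v_i$ into the basis,
\begin{equation}
\frac1N\sum_k\left(\frac{\alpha_\gamma}{\alpha}\right)^km(k)
=\frac1N\Tr\,(\mathbf{P}_0+\et)^{-1}\mathbf{P}_\gamma,\qquad
(\mathbf{P}_\gamma)_{ij}=\frac{\sqrt{\xi_i\xi_j}}{N(1-\alpha_\gamma e^{i(\theta_i-\theta_j)})}.
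\label{laplace}
\end{equation}
Thus $|(\mathbf{P}_\gamma)_{ij}|^2=O(\xi_i\xi_j/[1+N^2|\theta_i-\theta_j|^2])$,
with distance measured on the circle.

Cut the circle into arcs of length $2\pi\ell/N$, with one shorter arc left
over. Let $\mathbf{P}'_\gamma$ keep only the entries whose two angles lie in
the same arc. Integrating against the two-point density gives, in the
Hilbert--Schmidt norm, $\E\|\mathbf{P}_\gamma\|^2=O(N)$ and
$\E\|\mathbf{P}_0-\mathbf{P}_0'\|^2=O(N\ell^{-1}\log\ell+1)$. Conjugate pairs
and real eigenvalues contribute only $O(1)$ to the second estimate. Since
$(\mathbf{P}_0'+\et)^{-1}$ is block diagonal, the resolvent identity gives
\begin{equation}
\left|\Tr(\mathbf{P}_0+\et)^{-1}\mathbf{P}_\gamma
-\Tr(\mathbf{P}_0'+\et)^{-1}\mathbf{P}'_\gamma\right|
\le\et^{-2}\|\mathbf{P}_0-\mathbf{P}_0'\|\,\|\mathbf{P}_\gamma\| .
\end{equation}
The truncation therefore changes Eq.~(\ref{laplace}) by
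$O(\sqrt{\ell^{-1}\log\ell})+o(1)$ in mean.

The truncated trace is a sum over arcs. Each term is a continuous function of
the rescaled angles and the weights in its arc. It is bounded by the number of
angles in the arc, because $\mathbf{P}_\gamma\le\mathbf{P}_0$. By the local
convergence just described, its mean converges, and the covariance of two terms
tends to zero for almost all pairs of positions. So the truncated trace divided
by $N$ converges in mean square to a constant. Letting $\ell\to\infty$ shows
that Eq.~(\ref{laplace}) converges in probability, with the same limit in both
ensembles.

The functions $m(\lfloor N\tau\rfloor)$ are monotone and lie in $[0,1]$.
Helly's selection theorem and uniqueness of Laplace transforms then give
convergence to the function $M$ determined by
\begin{equation}
\int_0^\infty e^{-\gamma\tau}M(\tau)\,d\tau
=\lim_{\ell\to\infty}\frac1\ell\,\E\,\Tr\,(\mathcal{P}_0+\et)^{-1}\mathcal{P}_\gamma,
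\qquad
(\mathcal{P}_\gamma)_{ij}=\frac{\sqrt{\xi_i\xi_j}}{\rho+\gamma-2\pi i(y_i-y_j)} ,
\label{sine}
\end{equation}
where the $y_i$ are the points in $[0,\ell]$ of a sine process of unit density.
By Eq.~(\ref{mono}), $M$ decreases strictly wherever it is positive. This gives
$k_C/N\to\mu$.

The upper bound in Eq.~(\ref{sandwich}) follows from
$\mathbf{C}\ge\mathbf{p}_k\mathbf{p}_k^\dagger+\et\mathbf{I}$. For the lower
bound we use a readout parallel to $\mathbf{p}_k$, as in Ref.~\cite{haruna}.
Optimizing over a nonrandom prefactor in Eq.~(\ref{mdef}) gives
$\E m(k)\ge\alpha^{2k}/\E\,\mathbf{p}_k^\dagger\mathbf{C}\mathbf{p}_k$. In the
unitary ensemble
$\E|\mathbf{p}_j^\dagger\mathbf{p}_k|^2=\alpha^{j+k}(N+\E|\Tr\,\mathbf{U}^{j-k}|^2)/N^2$,
and $\E|\Tr\,\mathbf{U}^n|^2=\min(|n|,N)$ for $n\ne0$. Hence
$\E\,\mathbf{p}_k^\dagger\mathbf{C}\mathbf{p}_k\le\alpha^{2k}+\alpha^k(2+\eb)/\rho$,
which completes (i).

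\textbf{Noiseless Network:} A readout approximates a pure delay by a rational
filter. We use the classical description of such filters by Blaschke products
\cite{garnett,heuberger}; see Ref.~\cite{francois} for a related treatment of
the delay problem. Let $H^2$ be the space of power series with square-summable
coefficients, and define
\begin{equation}
e_i(z)=\frac{\sqrt\sigma}{1-\bar\lambda_iz},\qquad
B(z)=\prod_{i=1}^N\frac{z-\lambda_i}{1-\bar\lambda_iz}=\sum_{j\ge0}b_jz^j .
\end{equation}
The $e_i$ are unit vectors, and $\langle f,e_i\rangle=\sqrt\sigma f(\lambda_i)$.
A readout $\mathbf{u}$ has impulse response
$\sum_j(\mathbf{p}_j^\dagger\mathbf{u})z^j=\sum_ia_ie_i(z)$, with
$a_i=u_i\bar v_i/\sqrt\sigma$. Eq.~(\ref{mdef}) becomes
\begin{equation}
1-m(k)=\min_a\Big[\big\|z^k-\sum_ia_ie_i\big\|^2+\eb\sum_i\frac{|a_i|^2}{\xi_i}\Big].
\label{var}
\end{equation}
The orthogonal complement of the $e_i$ consists of the functions vanishing at
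every $\lambda_i$. It has the orthonormal basis $z^jB$, $j\ge0$. Therefore
\begin{equation}
m_0(k)=1-\sum_{j=0}^k|b_j|^2 .
\label{blaschke}
\end{equation}

Now $B$ is a ratio of characteristic polynomials, and Haar averages of such
ratios are known. For $\mathbf{U}\in U(n)$, $|z|,|w|<1$, and sets
$\mathcal{A},\mathcal{B}$ of nonzero numbers, the ratios theorem
(Theorem 2 of Ref.~\cite{conrey}) gives
\begin{equation}
\E\,\frac{\prod_{x\in\mathcal{A}}\det(1-x\mathbf{U}^\dagger)\prod_{y\in\mathcal{B}}\det(1-y\mathbf{U})}
{\det(1-rz\mathbf{U}^\dagger)\det(1-rw\mathbf{U})}
=\sum_{\substack{S\subset\mathcal{A},\,T\subset\mathcal{B}\\|S|=|T|}}
\Big(\prod_{x\in S}x\prod_{y\in T}y\Big)^n
\mathcal{Z}\big((\mathcal{A}\setminus S)\cup T^{-1},(\mathcal{B}\setminus T)\cup S^{-1}\big),
\label{ratios}
\end{equation}
where $S^{-1}$ is the set of reciprocals and
\begin{equation}
\mathcal{Z}(\mathcal{A},\mathcal{B})=
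\frac{\prod_{x\in\mathcal{A}}(1-xrw)\prod_{y\in\mathcal{B}}(1-yrz)}
{(1-\alpha zw)\prod_{x\in\mathcal{A},\,y\in\mathcal{B}}(1-xy)} .
\end{equation}
Take $n=N$, $\mathcal{A}=\{z/r\}$ and $\mathcal{B}=\{w/r\}$, and put $t=zw$.
The two terms of the sum give
\begin{equation}
\sum_j\E|b_j|^2t^j=\alpha^NF(t)-t^N[F(t)-1],\qquad
F(t)=\frac{(1-t)^2}{(1-t/\alpha)(1-\alpha t)} .
\end{equation}
The coefficients of $F$ are $F_0=1$ and
$F_j=\sigma(\alpha^{-j}-\alpha^j)/(1+\alpha)$ for $j\ge1$. Summing them, we find
in the unitary ensemble
\begin{equation}
\E m_0(k)=1-\frac{\alpha^{N-k}+\alpha^{N+k+1}}{1+\alpha}\quad(k\le N),\qquad
\E m_0(k)=\frac{\alpha^{k+1-N}-\alpha^{k+1+N}}{1+\alpha}\quad(k\ge N).
\end{equation}
These expressions converge to Eq.~(\ref{M0}).

The real network can also be solved at finite size. For all $N\ge1$, the Haar
average over $O(N)$ of
$\prod_{i=1,2}\det(1-x_i\mathbf{O})/\det(1-y_i\mathbf{O})$, with $|y_i|<1$, is
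$\mathcal{Y}(x_1,x_2)+(x_1x_2)^N\mathcal{Y}(1/x_1,1/x_2)$, where
$\mathcal{Y}=\prod_{i,j}(1-x_iy_j)/[(1-x_1x_2)\prod_{i\le j}(1-y_iy_j)]$
\cite{hpz}. With $x=(z/r,w/r)$ and $y=(rz,rw)$ this gives
\begin{equation}
\E B(z)B(w)=\frac{\alpha^{N+1}(1-t)^2(1-z^2)(1-w^2)-\sigma^2t^{N+1}(1-\alpha w/z)(1-\alpha z/w)}
{(\alpha-t)(1-\alpha t)(1-\alpha z^2)(1-\alpha w^2)} .
\end{equation}
Keeping the terms with equal powers of $z$ and $w$ and using
Eq.~(\ref{blaschke}), we obtain
\begin{equation}
(1-t)\sum_k\E m_0(k)\,t^k=1-
\frac{\alpha^{N+1}(1-t)^2[1+(1-2\alpha)t^2]-\sigma^2t^{N+1}(1+\alpha^2-2\alpha^2t)}
{(\alpha-t)(1-\alpha t)(1-\alpha^2t^2)} .
\label{finiteN}
\end{equation}
The convergence in probability claimed in (ii) is proved after
Eq.~(\ref{crude}).

\textbf{Memory Lost to Noise:} From here until the end of the derivation of
(iii) we use the unitary ensemble. We fix $k$ and study the loss
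$\Delta=m_0(k)-m(k)$. Introduce the Gram matrix
$G_{ij}=\langle e_j,e_i\rangle=\sigma/(1-\lambda_i\bar\lambda_j)$ and the
quantities
\begin{equation}
d_i=\prod_{j\ne i}\frac{\lambda_i-\lambda_j}{1-\bar\lambda_j\lambda_i},\qquad
X_i=|d_i|^{-2}=\prod_{j\ne i}\frac1{1-|G_{ij}|^2},\qquad
h_i=h(\lambda_i),\qquad h(z)=\sum_{j\ge0}b_{k+1+j}z^j .
\end{equation}
All of them depend on the spectrum alone.

The functions $\tilde e_i=\sqrt\sigma B(z)/(z-\lambda_i)$ are orthogonal to
every $z^jB$, so they lie in the span of the $e_i$. They satisfy
$\langle\tilde e_j,e_i\rangle=d_i\delta_{ij}$ and
$\langle\tilde e_j,\tilde e_i\rangle=\bar G_{ij}$. Hence $\tilde e_i/d_i$ is
the dual basis, and
\begin{equation}
(\mathbf{G}^{-1})_{ij}=\bar G_{ij}/(\bar d_id_j).
\label{inverse}
\end{equation}
The coefficient of $z^k$ in $\tilde e_i$ is $\sqrt\sigma h_i$. The noiseless
minimizer of Eq.~(\ref{var}) is therefore
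$a_i^0=\sqrt\sigma\,\bar h_i/\bar d_i$. Completing the square gives
$\Delta=a^{0\dagger}[\mathbf{G}^{-1}+\mathrm{diag}(\xi_i)/\eb]^{-1}a^0$, which
by Eq.~(\ref{inverse}) is
\begin{equation}
\Delta=\sigma\,h^\dagger(\mathbf{G}+\mathbf{Z})^{-1}h,\qquad
\mathbf{Z}=\mathrm{diag}\left(\frac{\xi_i}{\eb X_i}\right).
\label{dual}
\end{equation}

This form suggests the origin of the logarithm in Eq.~(\ref{weak}). Dropping
$\mathbf{G}$ would give $\eb\sigma\sum_i|h_i|^2X_i/\xi_i$. The mean of this sum
diverges logarithmically, because some modes are almost orthogonal to the input
vector. We will show that the divergence is cut off near $\xi_i=\nu$. Its
coefficient is
\begin{equation}
A_N(k)=\E\,\sigma\sum_i|h_i|^2X_i ,
\end{equation}
which we now calculate exactly.

By rotation invariance we may fix $\lambda_1=r$. The remaining angles then have
density $|D(1)|^2/N$ with respect to the eigenangles of a Haar matrix
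$\mathbf{U}\in U(N-1)$, where $D(x)=\det(1-x\mathbf{U})$. We denote the average
under this law by $\E_1$. Since
$X_1=\alpha^{1-N}|D(\alpha)/D(1)|^2$, the factor $|D(1)|^2$ cancels, and
$A_N(k)$ is the coefficient of $z^kw^k$ in
\begin{equation}
\frac{\sigma}{(1-rz)(1-rw)}\,\E\,
\frac{\det(1-z\mathbf{U}^\dagger/r)\det(1-w\mathbf{U}/r)\,|D(\alpha)|^2}
{\det(1-rz\mathbf{U}^\dagger)\det(1-rw\mathbf{U})} .
\end{equation}
Apply Eq.~(\ref{ratios}) with $\mathcal{A}=\{z/r,\alpha\}$ and
$\mathcal{B}=\{w/r,\alpha\}$. Four of the six terms equal $z^{N-1}$ or
$w^{N-1}$ times a function analytic at the origin, so they do not contribute
for $k\le N-2$. The other two, $S=T=\emptyset$ and $S=T=\{\alpha\}$, give
\begin{equation}
\frac{F(zw)}{1+\alpha}\left[f(z)f(w)-\alpha^{2N}g(z)g(w)\right],\qquad
f(z)=\frac{1-r^3z}{(1-rz)^2},\qquad g(z)=\frac{1-z/r}{(1-rz)(1-z/r^3)} .
\end{equation}
The Taylor coefficients are $f_j=r^j(1+\sigma j)$ and
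$g_j=r^j(\alpha+\alpha^{-2j})/(1+\alpha)$. Thus
\begin{equation}
A_N(k)=\frac1{1+\alpha}\sum_{j=0}^kF_{k-j}\left(f_j^2-\alpha^{2N}g_j^2\right).
\end{equation}
For $k=\lfloor N\tau\rfloor$ with $\tau<1$, this Riemann sum converges to
Eq.~(\ref{A}). Dropping the negative part of $\phi$ shows that
$A(\tau)\le ce^\rho$.

\textbf{Interference Between Modes:} To control the cutoff we need three
estimates, with explicit dependence on $\rho$. Let $\Gamma$ stand for any
quantity of the form $c(2+\rho)^c$, where $c$ may depend on the exponent $p$
below, and take $N$ large at fixed $\rho$. For a random sequence $y$ define
$\|y\|_p=(\E\,\sigma\sum_i|y_i|^p)^{1/p}$. With $\omega_i=1+\log X_i$, the
estimates are
\begin{gather}
\mathrm{diag}\left(\frac1{cX_i\omega_i}\right)\le\mathbf{G}\le c\,\mathrm{diag}(\omega_i),
\label{est1}\\
\|h\|_p\le\Gamma,\qquad\|\mathbf{G}y\|_p\le\Gamma\|y\|_{4p}\qquad(2\le p<\infty),
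\label{est2}\\
\|X\|_{5/4}\le\Gamma e^\rho,\qquad\|\omega\|_p\le\Gamma\qquad(1\le p<\infty).
\label{est3}
\end{gather}

The first two follow the pattern of Carleson's embedding theorem
\cite{garnett}. Let $\Pi_i(\theta)=\sigma/|e^{i\theta}-\lambda_i|^2$ be the
Poisson kernel, and let $\int$ denote the mean over the circle. Then
$\sigma\Pi_i\le c/(1+|\theta-\theta_i|^2/\sigma^2)$, and
$|f(\lambda_i)|^p\le\int|f|^p\Pi_i$ for analytic $f$.

To obtain Eq.~(\ref{est1}), divide the circle into equal arcs of length between
$\sigma/2$ and $\sigma$. We have $\omega_i\ge\sum_j|G_{ij}|^2$, and
$|G_{ij}|^2\ge\frac12$ when $\theta_i$ and $\theta_j$ share an arc. So the sum
of $1/\omega_i$ over any one arc is at most 2, and
$\sigma\sum_i\Pi_i/\omega_i\le c$ everywhere. It follows that
$\sum_i|\langle f,e_i\rangle|^2/\omega_i\le c\|f\|^2$ for all $f\in H^2$, which
is the upper bound on $\mathbf{G}$. Inserting this bound in
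Eq.~(\ref{inverse}) gives the lower one.

To obtain Eq.~(\ref{est2}), put $Q=\sigma\sum_i\Pi_i$. The number of angles in
an arc has $n$th factorial moment at most $\rho^n$, so $\E\int Q^p\le\Gamma$ by
Minkowski's inequality. For a random analytic $f$,
\begin{equation}
\E\,\sigma\sum_i|f(\lambda_i)|^p\le\E\!\int|f|^pQ\le\Gamma\left(\E\!\int|f|^{2p}\right)^{1/2}.
\label{sampling}
\end{equation}
By the M.~Riesz theorem, projection onto nonnegative frequencies is bounded on
$L^{2p}$ of the circle \cite{garnett}. The function $h$ is the projection of
$z^{-k-1}B$, which has modulus one. This bounds $\|h\|_p$, uniformly in $k$.
Similarly $(\mathbf{G}y)_j=f(\lambda_j)$, where $f$ is the projection of
$\sigma\sum_iy_i\Pi_i$. H\"older's inequality gives
\begin{equation}
\E\!\int\Big|\sigma\sum_iy_i\Pi_i\Big|^{2p}
\le\E\!\int Q^{2p-1/2}\Big(\sigma\sum_i|y_i|^{4p}\Pi_i\Big)^{1/2}
\le\Gamma\|y\|_{4p}^{2p},
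\end{equation}
and Eq.~(\ref{sampling}) then bounds $\|\mathbf{G}y\|_p$.

To obtain Eq.~(\ref{est3}), fix $\theta_1=0$, so that
$X_1=\prod_{j>1}\Phi_\alpha(\theta_j)$ with
$\Phi_\alpha(\theta)=1+\sigma^2/[4\alpha\sin^2(\theta/2)]$. This increases with
$\rho$, so we may assume $\rho\ge1$. Let $\beta=1-1/N$ and write $X_1=X'X''$,
where
\begin{equation}
X'=\prod_{j>1}\Phi_\beta(\theta_j),\qquad
X''=(\beta/\alpha)^{N-1}|D(\alpha)/D(\beta)|^2 .
\end{equation}
The factor $X'$ is controlled by level repulsion. Under $\E_1$ the remaining
angles are determinantal, with density
$\varrho(\theta)=[N-S_N(\theta)^2/N]/2\pi\le cN\min(1,N^2\theta^2)$. Also
$\Phi_\beta\le1+c/(N\theta)^2$. Expanding the product and using Hadamard's
inequality,
\begin{equation}
\E_1X'^{\,4/3}\le\exp\int_{-\pi}^{\pi}(\Phi_\beta^{4/3}-1)\,\varrho\,d\theta\le c .
\end{equation}
For $X''$ we use Szeg\H{o}'s inequality,
$\E\exp\sum_iV(\theta_i)\le\exp\sum_{j\ge1}j|V_j|^2$, which holds in $U(n)$ for
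smooth real $V$ with Fourier coefficients $V_j$ and $V_0=0$ \cite{szego}. Since
$|D(1)|^2\le e|D(\beta)|^2$,
\begin{equation}
\E_1X''^{\,20}\le\frac{ce^{20\rho}}{N}\,\E\frac{|D(\alpha)|^{40}}{|D(\beta)|^{38}}
\le\frac{ce^{20\rho}}{N}\exp\sum_{j\ge1}\frac{[\beta^j-20(\beta^j-\alpha^j)]^2}{j} .
\end{equation}
The last sum is at most
$\sum_j[\beta^{2j}+400(\beta^j-\alpha^j)]/j\le\log N+400\log\rho$, so the
factor $1/N$ is cancelled. H\"older's inequality with exponents $16/15$ and
$16$ now gives $\E_1X_1^{5/4}\le\Gamma e^{5\rho/4}$. The bound on $\omega$
follows from $\omega_i\le1+\rho+\log(1+e^{-\rho}X_i)$.

\textbf{Weak Noise:} We can now derive (iii). For an exponential variable $\xi$
and $a>0$, the standard bounds on the exponential integral give
$\log(1/a)-1\le\E(\xi+a)^{-1}\le\log(1+1/a)$. By Eq.~(\ref{est1}),
\begin{equation}
\mathrm{diag}\left(\frac{\eb X_i}{\xi_i+c\eb X_i\omega_i}\right)
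\le(\mathbf{G}+\mathbf{Z})^{-1}\le
\mathrm{diag}\left(\frac{\eb X_i}{\xi_i+\eb/(c\omega_i)}\right).
\label{diag}
\end{equation}

Consider first the lower bound on the loss. Set $Y_i=e^{-\rho}X_i\omega_i$ and
average the left side of Eq.~(\ref{diag}) over the weights. This gives
\begin{equation}
\E\Delta\ge\eb A_N[\log(1/\nu)-c]-\eb\,\E\,\sigma\sum_i|h_i|^2X_i\log Y_i .
\end{equation}
For any $K$ we have $\log Y\le K\log(2+\rho)+8(2+\rho)^{-K/8}Y^{1/8}$.
Eqs.~(\ref{est2}) and (\ref{est3}) with H\"older's inequality give
$\E\,\sigma\sum_i|h_i|^2X_iY_i^{1/8}\le\Gamma e^\rho$. Taking $K$ to be a large
absolute constant, we find
\begin{equation}
\E\Delta\ge\eb A_N[\log(1/\nu)-c\log(2+\rho)]-c\nu .
\label{lower}
\end{equation}

For the upper bound define
$|y|_*^2=\E\,\sigma\,y^\dagger(\mathbf{G}+\mathbf{Z})^{-1}y$, so that
$\E\Delta=|h|_*^2$. Suppose that, for each $i$, $y_i$ is independent of $\xi_i$
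given the spectrum. Then the right side of Eq.~(\ref{diag}) and H\"older's
inequality with exponents $10$, $5/4$ and $10$ give
\begin{equation}
|y|_*^2\le\eb\,\E\,\sigma\sum_i|y_i|^2X_i\log(1+c\omega_i/\eb)
\le\Gamma\nu\,[1+\log(1/\eb)]\,\|y\|_{20}^2 .
\label{crude}
\end{equation}

Taking $y=h$ already shows that $M\to M_0$ as $\eb\to0$, at all delays. This
completes (ii). Indeed, in either ensemble $m_0\ge m$, and $m$ converges to
$M$. So the positive part of $M_0(\tau)-m_0(\lfloor N\tau\rfloor)$ tends to
zero in probability for almost every $\tau$. Both functions have unit integral,
so their difference tends to zero in $L^1$. Both are monotone and $M_0$ is
continuous, so the convergence also holds pointwise.

To locate the cutoff sharply we separate the weakly driven modes. For
$\delta\le\nu$, split $h=h^-+h^+$, where $h^-$ keeps the components with
$\xi_i\le\delta$. Write
\begin{equation}
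h=(\mathbf{G}h^-+h^+)-R,\qquad R=(\mathbf{G}-\mathbf{I})h^- .
\end{equation}
For any two vectors,
$(a+b)^\dagger(\mathbf{G}+\mathbf{Z})^{-1}(a+b)\le a^\dagger\mathbf{G}^{-1}a+b^\dagger\mathbf{Z}^{-1}b$.
Combining this with Eq.~(\ref{est1}),
\begin{equation}
|\mathbf{G}h^-+h^+|_*^2\le c\,\E\,\sigma\sum_i\omega_i|h_i^-|^2
+\eb A_N\int_\delta^\infty\frac{e^{-\xi}}{\xi}\,d\xi
\le\Gamma\delta+\eb A_N[1+\log(1/\delta)] .
\label{main}
\end{equation}
Since $A_N\le\Gamma e^\rho$, this is at most $\Gamma\nu[1+\log(1/\delta)]$.

Because $G_{ii}=1$, the component $R_i$ does not depend on $\xi_i$, and
Eq.~(\ref{crude}) applies to $R$. By Eq.~(\ref{est2}),
$\|R\|_{20}\le\Gamma\|h^-\|_{80}\le\Gamma\delta^{1/80}$. Using
$\log(1/\eb)\le\rho+\log(1/\delta)$, we get
$|R|_*^2\le\Gamma\nu\delta^{1/40}[1+\log(1/\delta)]$. By the triangle
inequality, $|h|_*^2$ exceeds the right side of Eq.~(\ref{main}) by at most
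$\Gamma\nu\delta^{1/100}$. Choosing $\delta=\nu(2+\rho)^{-K}$, with $K$ a large
absolute constant, gives
\begin{equation}
\E\Delta\le\eb A_N[\log(1/\nu)+c\log(2+\rho)]+c\nu .
\label{upper}
\end{equation}
Letting $N\to\infty$ in Eqs.~(\ref{lower}) and (\ref{upper}) and using
$A\le ce^\rho$ proves Eq.~(\ref{weak}) at continuity points of $M$. Right
continuity extends it to all $\tau<1$.

\textbf{Optimal Capacity:} Eq.~(\ref{weak}) is uniform in $\rho$, so it can be
used to optimize over $\rho$. Let $y=\rho(1-\tau)$. When $\rho\to\infty$ and
$y\to0$, the two terms of $\phi$ contribute $\frac58e^\rho$ and
$-\frac9{32}e^\rho$ to the bracket in Eq.~(\ref{A}), to leading order. Hence
$A=(\frac{11}{64}+o(1))e^\rho$. Also $M_0=1-\frac12e^{-y}-\frac12e^{y-2\rho}$.

Suppose that $L/4\le\rho\le2L$ and $e^{-L}\le\nu\le e^{-L/2}$, with $L$ large.
The error term in Eq.~(\ref{weak}) is then $o(\nu\log(1/\nu))$. Solving for the
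point where $M$ crosses $\frac12$ gives, uniformly in this range,
\begin{equation}
1-\mu=\frac{1+o(1)}{\rho}\left[e^{-2\rho}+\frac{11}{32}\,\nu\log\frac1\nu\right].
\label{deficit}
\end{equation}
The first term is the interference from inputs older than $N$ steps, and the
second is the cost of noise.

For $L=\log(1/\eb)$, Eq.~(\ref{deficit}) covers $L/4\le\rho\le L/2$. Define
$\rho_*$ by $e^{-3\rho_*}=11\eb L/96$ and put $\rho=\rho_*+x$. Throughout this
interval the right side is within a constant factor of
$e^{-2\rho_*}(e^{-2x}+e^x)/L$, so its minimum occurs at bounded $x$. There it
equals $(3+o(1))e^{-2\rho_*}(e^{-2x}+2e^x)/L$. This is smallest at $x=0$, which
gives the values in Eq.~(\ref{opt}).

It remains to exclude other values of $\rho$. For $\rho\le L/4$, the inequality
$M\le M_0$ gives $1-\mu\ge\min(1,e^{-2\rho}/\rho)\ge4\sqrt{\eb}/L$. For
$L/2\le\rho\le2L$, we lower the noise until $\nu=e^{-L/2}$, which can only
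increase $\mu$. Eq.~(\ref{deficit}) then gives $1-\mu\ge c\sqrt{\eb}$. For
$\rho\ge2L$, Eq.~(\ref{sandwich}) gives
$\mu\le(L+\log\rho)/\rho\le\frac12+o(1)$. In each case the deficit is much
larger than in Eq.~(\ref{opt}), and (iv) follows.

\textbf{The Annealed Approximation:} We can now say when the AA is reliable. In
the extensive regime it predicts \cite{wls}
\begin{equation}
M^{AA}(\tau)=\frac{q}{q+e^{\rho\tau}},\qquad\rho=\log(1+q)+\eb q .
\end{equation}
Since $\rho/(\eb+1)\le q\le\rho/\eb$, this curve also obeys
Eq.~(\ref{sandwich}). Hence $|M-M^{AA}|\le\frac14\log(1+2/\eb)\le1/(2\eb)$ for
all $\rho$ and $\tau$, and the AA becomes exact at strong noise.

At zero noise the AA correctly gives $M_0(0)=1-e^{-\rho}$ and the threshold
$\rho=\log2$. However, its tail has amplitude $e^\rho-1$ instead of
$\sinh\rho$. It is therefore inexact for every $\rho$, both at zero noise and,
by continuity, at sufficiently weak noise. The discrepancy persists at large
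$\rho$. As a function of $y=\rho(1-\tau)$, the noiseless annealed curve tends
to $1/(1+e^{-y})$, whereas the quenched curve tends to $1-\frac12e^{-y}$ for
$y>0$ and to $\frac12e^{y}$ for $y<0$.

In place of Eq.~(\ref{deficit}) the AA gives
$1-\mu\approx(e^{-\rho}+\nu)/\rho$. This leads to $\rho^{opt}\approx L/2$ and
$1-\mu^{opt}\approx4\sqrt{\eb}/L$. In the quenched network old inputs reduce
the capacity much less, by $e^{-2\rho}/\rho$ rather than $e^{-\rho}/\rho$. The
network can thus operate closer to instability, at $\rho^{opt}\approx L/3$, and
it stores more than the AA predicts. At intermediate noise $M$ is determined by
Eq.~(\ref{sine}), but we have not reduced that expression to closed form.

\textbf{Random Gaussian Matrices:} Finally, let $\mathbf{J}$ have independent
real Gaussian entries of mean zero and variance $1/N$. Let $\mathbf{W}$ be any
stable positive multiple of $\mathbf{J}$, and let $\mathbf{v}$ be any unit
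vector. Both may be tuned to the realization of $\mathbf{J}$. For any sequence
of noise levels $0<\epsilon\le1$,
\begin{equation}
k_C\le2\sum_km(k)=O\left(\sqrt{N\log(N/\epsilon)}\right),
\label{gauss}
\end{equation}
meaning that the ratio of the sum to the square root is bounded in probability.
At $\epsilon=\eb/N$ the capacity is thus $O(\sqrt{N\log N})$, and extensive
capacity requires $\epsilon$ to be exponentially small in $N$. This proves the
absence of extensive capacity suggested by the simulations of Ref.~\cite{wls}.

To see this we adapt the rational-function method for bounding the eigenvalues
of Gramians \cite{beckermann,olshevsky}. Put $\Lambda=\log(N/\epsilon)$ and
$\delta=\sqrt{\Lambda/N}$. We may assume $\delta<1$, since $\sum_km(k)\le N$.
With probability tending to one, $\mathbf{J}$ has spectral radius above 1
\cite{rider} and an eigenvector matrix of condition number $\kappa\le N^c$
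\cite{banks}. On this event the number $n_0$ of eigenvalues of $\mathbf{W}$
with modulus above $1-\delta$ is at most the corresponding number for
$\mathbf{J}$.

The matrix $\sqrt N\mathbf{J}$ has $O(\sqrt N)$ real eigenvalues on average
\cite{eks}. Its other eigenvalues $z=x+iy$ have density
$\sqrt{2/\pi}\,|y|e^{y^2-x^2}\mathrm{erfc}(\sqrt2|y|)\sum_{j\le N-2}|z|^{2j}/j!$
\cite{edelman}, which is at most $\pi^{-1}e^{-|z|^2}\sum_{j\le N-2}|z|^{2j}/j!$.
The integral of this bound over $|z|^2>N(1-\delta)^2$ is at most
$2\delta N+\sqrt N$. So $n_0=O(\delta N)$ in probability.

Let $\Theta(z)$ be $z^{n_1}$ times the Blaschke product whose zeros are these
$n_0$ eigenvalues. We have $\mathbf{P}=\mathcal{T}\mathcal{T}^\dagger$, where
$\mathcal{T}$ maps $f\in H^2$ to $f(\mathbf{W})\mathbf{v}$. Splitting $H^2$
into $\Theta H^2$ and its orthogonal complement gives
$\mathbf{P}=\mathbf{P}^{(1)}+\mathbf{P}^{(2)}$, with both terms positive
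semidefinite and
\begin{equation}
\mathrm{rank}\,\mathbf{P}^{(1)}\le n_0+n_1,\qquad
\Tr\,\mathbf{P}^{(2)}=\sum_{j\ge0}|\mathbf{W}^j\Theta(\mathbf{W})\mathbf{v}|^2
\le\kappa^2e^{-2\delta n_1}/\delta .
\end{equation}
For $n_1=\lceil c\Lambda/\delta\rceil$ with $c$ large, the trace is at most
$\epsilon$. Since $\mathbf{C}\ge\mathbf{P}^{(1)}+\epsilon\mathbf{I}$, we obtain
$\sum_km(k)=\Tr\,\mathbf{C}^{-1}\mathbf{P}\le n_0+n_1+1$, which proves
Eq.~(\ref{gauss}). The argument shows why the two architectures differ. Long
memory in the presence of noise relies on eigenvalues near the unit circle. An
orthogonal network places all $N$ of them there, and a Gaussian network only a
vanishing fraction.

\end{document}
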